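\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\retitle}{}
\newtheorem*{restated}{\retitle}
\newenvironment{retheorem}[1]{\renewcommand{\retitle}{Theorem~\ref{#1}}\begin{restated}}{\end{restated}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\from}{\colon}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\dom}{dom}

\title{When obstructors decide the lifting of maps between graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A non-degenerate piecewise linear map $f \from P \to Q$ lifts to an embedding in $Q \times \R$
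  only if it has no $n$-obstructors, that is, no motions of $n$ distinct points with a common image
  that permute these points cyclically. Gorelov proved that the absence of 2-obstructors is
  sufficient for stable maps from a tree to a segment, and asked about maps between trees. We
  determine all pairs of connected graphs $(P,Q)$ for which the absence of obstructors, or of
  2-obstructors alone, is sufficient.

  In particular, a map from any graph to a circle lifts if and only if it has no obstructors. This
  gives a transitivity-free criterion for cyclic level planarity. In contrast, there is a map from a
  tripod to a tripod that has no obstructors and does not lift. Finally, the lifting problem is
  NP-complete for stable maps from trees to a tripod, and it stays NP-hard when there are no
  obstructors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

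Let $f \from P \to Q$ be a piecewise linear map of compact one-dimensional polyhedra, and assume
that it is \emph{non-degenerate}, meaning that all its fibres are finite. We say that $f$
\emph{lifts} if there is a piecewise linear function $h \from P \to \R$ for which
$(f,h) \from P \to Q \times \R$ is an embedding. Write $\Delta_n(f)$ for the space of ordered
$n$-tuples of distinct points of $P$ with a common image. For $n \geq 2$, an
\emph{$n$-obstructor} is a path in $\Delta_n(f)$ from a tuple $(x_1,\dots,x_n)$ to
$(x_n,x_1,\dots,x_{n-1})$. A lifting orders the points of each tuple by height, and this order is
constant along paths. So a map that lifts has no obstructors~\cite[Theorem~1]{gorelov}. The subject
of this paper is the converse.

Gorelov~\cite[Theorem~11]{gorelov} proved that a stable map from a tree to a segment lifts as soon
as it has no 2-obstructors. He conjectured the same for every non-degenerate map from a graph to a
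segment, and left open whether it holds for maps from trees to trees. He also gave a map from a
circle to a tripod that has no 2-obstructors and does not lift, but that map has a 3-obstructor.

For a segment as the target, the answer is available in the graph drawing literature. Here lifting is
the \emph{level planarity} problem, and the absence of 2-obstructors is the satisfiability of the
2-SAT formula of Randerath et al.~\cite{randerath}. This formula is the natural encoding of the
orders on the fibres, with transitivity left out. The original proof that it characterises level
planarity is incorrect~\cite{fink}. However, Br\"uckner, Rutter and Stumpf~\cite{brs} derived the
statement from the Hanani--Tutte theorem of Fulek, Pelsmajer, Schaefer and
\v{S}tefankovi\v{c}~\cite{fpss}. Thus Gorelov's conjecture is true; for stable maps see
also~\cite[\S1]{melikhov}.

For a circle as the target, lifting is the \emph{cyclic level planarity} problem, or level planarity
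on the rolling cylinder. Angelini et al.~\cite{beyond} solved it in polynomial time with PQ-trees.
The conclusion of the arXiv version of~\cite{brs} asks whether the results of that paper have
analogues in this setting. The closest characterisation known to us is that of Fulek and
Kyn\v{c}l~\cite{fk}, for the related problem of approximation by embeddings. There the only
obstruction beyond the mod~2 one is a cycle that winds several times in an iterated derivative of
the map.

For branched targets, a hardness result is implicit in work on interval graphs. Given a proper vertex
$k$-colouring of a graph, send each vertex to the end of a $k$-legged star named by its colour, and
send the midpoints of the edges to the centre. Lifting this map is a reformulation of the problem of
intervalizing the coloured graph~\cite{bf}, which is NP-complete for four-coloured trees~\cite{ads}.
Those maps are not stable and their target has four legs.

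\subsection{Structure}

The second section treats maps to a segment or a circle. If $f$ is a map to a circle and $F$ is a
component of its domain, the degrees of the loops in $F$ form a subgroup $d\Z \subseteq \Z$ with
$d \geq 0$. We call $d$ the \emph{winding index} of $F$. For maps to a segment we put $d=0$.

\begin{retheorem}{thm:circle}
  For a non-degenerate map $f$ from a graph $G$ to a segment or a circle, the following are
  equivalent:
  \begin{enumerate}
  \item $f$ lifts;
  \item $f$ has no obstructors;
  \item $f$ has no 2-obstructors, and every component of $G$ has winding index $0$ or $1$.
  \end{enumerate}
\end{retheorem}

The case of the circle supplies the transitivity-free criterion for the rolling cylinder asked for
in~\cite{brs}. In the case of the segment only the proof is new. It uses neither a Hanani--Tutte
theorem nor PQ-trees, and it gives a simple quadratic embedding algorithm for level planarity. The
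lack of a correct simple algorithm was pointed out in~\cite{fink}.

In the third section we answer Gorelov's question about trees in the negative.
Example~\ref{ex:tripod} is a simplicial map from a subdivided tripod with 27 vertices to $K_{1,3}$
that has no obstructors and does not lift. We then prove our main result.

\begin{retheorem}{thm:classification}
  Let $P$ and $Q$ be compact connected one-dimensional polyhedra.
  \begin{enumerate}
  \item All non-degenerate maps $P \to Q$ without obstructors lift if and only if $P$ is a segment,
    or $Q$ is a segment or a circle.
  \item All non-degenerate maps $P \to Q$ without 2-obstructors lift if and only if $P$ or $Q$ is a
    segment, or $Q$ is a circle and $P$ is either a tree or non-planar.
  \end{enumerate}
\end{retheorem}

The non-planar case of (2) is vacuous: we show that every such map has a 2-obstructor.

The last section shows that stability does not restore the criterion for maps between trees. Unless
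$\mathrm{P}=\mathrm{NP}$, no condition that can be tested in polynomial time can replace it.

\begin{retheorem}{thm:np}
  It is NP-complete to decide whether a stable simplicial map from a tree to a subdivided tripod
  lifts. The problem remains NP-hard for maps without obstructors.
\end{retheorem}

\subsection{Conventions}

Graphs have no loops or multiple edges and are identified with their geometric realisations. They
are finite, except for one covering graph in the second section. Maps between graphs are piecewise
linear and non-degenerate, so after subdivision they become graph homomorphisms. A \emph{tripod} is
a polyhedron homeomorphic to $K_{1,3}$.

For a simplicial map $f \from G \to H$, let $G^{(n)}_f \subseteq \Delta_n(f)$ be the following graph.
Its vertices are the $n$-tuples of distinct vertices with a common image, and its edges are the
$n$-tuples of pairwise disjoint edges with a common image. The rest of $\Delta_n(f)$ consists of open
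intervals, each attached to this graph by at most one end. Along such an interval the $n$ points stay
in $n$ different open edges. Hence $f$ has an $n$-obstructor if and only if it has one that is an
edge path in $G^{(n)}_f$, which is the definition used in~\cite{gorelov}.

All paths are taken piecewise linear. An obstructor can be made to start at any of its tuples, by
moving its initial part to the end and relabelling the points of that part.

We use the following criterion~\cite[Theorem~2]{gorelov}. A simplicial map $f \from G \to H$ lifts if
and only if the fibres over the vertices of $H$ have \emph{admissible} linear orders. This means that
$u<v \Leftrightarrow u'<v'$ whenever $(u,v)$ and $(u',v')$ are adjacent in $G^{(2)}_f$. The lifting
can then be chosen linear on edges.

\section{Maps to a segment or a circle}

If there are no 2-obstructors, the fibres carry compatible tournaments, and our task is to replace
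these by linear orders. We first order the pieces of the graph that stretch across a long interval of
levels, and then shorten the interval one level at a time. The construction is related to the
derivative of a map~\cite{minc,fk} and to the expansion of PQ-tree instances in~\cite{br}, but it
uses no results about either.

In a tournament we write $x \to y$ for an arc, and we regard subsets as subtournaments. A partial map
$\varphi \from A \pto B$ between tournaments is a \emph{homomorphism} if
\[
  x \to y \iff \varphi x \to \varphi y
  \qquad\text{for all } x,y \in \dom\varphi \text{ with } \varphi x \neq \varphi y .
\]
A homomorphism takes strongly connected subsets of its domain to strongly connected sets. Conversely,
\begin{equation}\label{eq:strong}
  \begin{gathered}
  \text{if $W \subseteq \varphi(\dom\varphi)$ is strongly connected and $|W| \geq 2$,}\\
  \text{then $\varphi^{-1}(W)$ is strongly connected.}
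  \end{gathered}
\end{equation}
Indeed, any two elements of $W$, equal or not, are joined by a directed walk of positive length in
$W$. Any choice of preimages of its vertices is again a directed walk.

\begin{definition}[tame orders and homomorphisms]
  A linear order on a tournament $A$ is \emph{tame} if, whenever $x<y$, there is a directed path
  from $x$ to $y$ in $A$.

  Let $A$ and $B$ be tournaments with arbitrary linear orders. A homomorphism $A \pto B$ is
  \emph{tame} if it is weakly increasing and the order induced on each fibre is a tame order of that
  fibre.
\end{definition}

\begin{lemma}\label{lem:extend}
  A tame order of a subtournament $A' \subseteq A$ extends to a tame order of $A$. In particular,
  every tournament has a tame order.
\end{lemma}

\begin{proof}
  Number the strong components $Z_1,Z_2,\dots$ of $A$ so that all arcs between different components
  go forward. If $x<y$ in $A'$, then there is a directed path from $x$ to $y$, so the component of
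  $x$ does not come after that of $y$. Extend the order of each $Z_i \cap A'$ arbitrarily to $Z_i$,
  and concatenate these orders.
\end{proof}

A \emph{module} of a tournament is a subset $M$ such that, for each $x \notin M$, the arcs between
$x$ and $M$ all have the same direction. The union of two intersecting modules is a module. The next
lemma rests on a standard fact from the theory of modular decomposition, which we reprove in passing.

\begin{lemma}\label{lem:collapse}
  Let $\varphi$ and $\varphi'$ be homomorphisms defined on the whole of a tournament $K$. Suppose
  that no nonempty proper subset of $K$ is both a union of fibres of $\varphi$ and a union of fibres
  of $\varphi'$. Then every strong component of $K$ lies in a fibre of $\varphi$ or in a fibre
  of~$\varphi'$.
\end{lemma}

\begin{proof}
  Suppose that neither map is constant on a strong component $Z$. By~\eqref{eq:strong}, the set
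  $\varphi^{-1}(\varphi Z)$ is strongly connected, so it equals $Z$. The same holds for $\varphi'$.
  Hence $Z=K$, and all fibres of both maps are proper modules of $K$.

  Let $M$ be a maximal proper module; it is nonempty. By hypothesis, some fibre $M'$ of one of the
  maps meets $M$ and is not contained in it. Then $M \cup M'$ is a larger module, so $M \cup M'=K$.
  Choose $v \in K \setminus M' \subseteq M$. Since $K \setminus M \subseteq M'$, all arcs between $v$
  and $K \setminus M$ have the same direction. Since $M$ is a module, so do all arcs between $M$ and
  $K \setminus M$. This contradicts the strong connectivity of $K$.
\end{proof}

\begin{definition}[square]
  Consider finite sets and partial maps
  \[
    \varphi \from A \pto B,\quad \varphi' \from A \pto B',\quad
    \psi \from B \pto D,\quad \psi' \from B' \pto D .
  \]
  Put $I=\dom\varphi \cap \dom\varphi'$. Let $\Lambda$ be the bipartite multigraph with vertex set
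  $\varphi(I) \sqcup \varphi'(I)$ and edge set $I$, in which $x$ joins $\varphi x$ to $\varphi'x$.
  The four maps form a \emph{square} if $\dom\psi=\varphi(I)$, $\dom\psi'=\varphi'(I)$, and $D$ can
  be identified with the set of components of $\Lambda$ so that $\psi$ and $\psi'$ send each vertex
  to its component.
\end{definition}

Tournaments pass through a square in one direction, and linear orders in the other.

\begin{lemma}\label{lem:square}
  In a square, let $A$, $B$, $B'$ be tournaments and let $\varphi$, $\varphi'$ be homomorphisms.
  \begin{enumerate}
  \item There is a unique tournament on $D$ for which $\psi$ and $\psi'$ are homomorphisms.
  \item Given linear orders on $B$, $B'$, $D$ for which $\psi$ and $\psi'$ are tame, there is a
    linear order on $A$ for which $\varphi$ and $\varphi'$ are tame.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $x,y \in I$ lie in different components of $\Lambda$. The direction of the arc between them
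  can be read off from $(\varphi x,\varphi y)$, and also from $(\varphi'x,\varphi'y)$. So it does not
  change when $x$ or $y$ is replaced by an adjacent edge of $\Lambda$. Thus it depends only on the
  two components, and this defines the required tournament.

  (2) We start with the following claim. \emph{Let $x,y \in I$ lie in one component of $\Lambda$, and
  suppose that $\varphi x<\varphi y$ and $y \to x$. Then $\varphi'x=\varphi'y$, and there is a
  directed path from $x$ to $y$ in a fibre of $\varphi'|_I$.}

  Let $K \subseteq I$ be the edge set of that component. The set $\varphi(K)$ is a fibre of $\psi$,
  so it contains a directed path from $\varphi x$ to $\varphi y$. The arc $\varphi y \to \varphi x$
  closes this path to a cycle. By~\eqref{eq:strong}, applied to $\varphi|_K$, the elements $x$ and
  $y$ lie in one strong component of $K$. Lemma~\ref{lem:collapse} applies to $K$ because the
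  component of $\Lambda$ is connected. As $\varphi x \neq \varphi y$, this strong component lies in a
  fibre of $\varphi'$. This proves the claim. It also holds with $\varphi$ and $\varphi'$ exchanged.

  Next, there are no $x,y \in I$ with $\varphi x<\varphi y$ and $\varphi'y<\varphi'x$. For such a
  pair we would have
  \[
    \psi\varphi x \leq \psi\varphi y=\psi'\varphi'y \leq \psi'\varphi'x=\psi\varphi x,
  \]
  so $x$ and $y$ would lie in one component of $\Lambda$. If $y \to x$, the claim gives
  $\varphi'x=\varphi'y$. If $x \to y$, its symmetric version gives $\varphi x=\varphi y$. Both are
  impossible.

  Now order $I$ first by the value of $\varphi$, then by the value of $\varphi'$, and finally by a
  tame order chosen on each fibre of $(\varphi,\varphi')$. By the previous paragraph, both
  $\varphi|_I$ and $\varphi'|_I$ are weakly increasing. They are also tame. Indeed, let $x<y$ lie in
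  one fibre of $\varphi'|_I$. If $\varphi x=\varphi y$, the required path exists by our choice.
  Otherwise $\varphi x<\varphi y$, and either $x \to y$ or the claim provides the path. The argument
  for $\varphi|_I$ is symmetric.

  For every fibre $E$ of $\varphi$, extend the order of $E \cap I$ to a tame order of $E$ by
  Lemma~\ref{lem:extend}. Order $\dom\varphi$ first by the value of $\varphi$ and then by these
  orders. This extends the order of $I$ and makes $\varphi$ tame. Do the same for $\dom\varphi'$.
  The two orders agree on the intersection $I$ of their domains, so they have a common extension to a
  linear order of $A$.
\end{proof}

We now construct the squares of a map. Let $f$ be a simplicial map from $G$ to the cycle with vertex
set $\Z/m$, where $m \geq 3$. Let $\hG$ be the graph with vertices $(v,i) \in V(G) \times \Z$, where
$i \equiv f(v) \pmod m$, in which $(v,i)$ and $(w,i+1)$ are adjacent when $vw$ is an edge of $G$. We
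call $i$ the \emph{level} of $(v,i)$. The projection $\hG \to G$ is a covering, with the deck
transformation $\sigma(v,i)=(v,i+m)$, and it identifies each level with a fibre of $f$.

For $a \leq b$, let $\hG[a,b]$ be the subgraph induced on the levels $a,\dots,b$. Let $X_{a,b}$ be the
set of its components that meet both level $a$ and level $b$. Thus $X_{a,a}$ is the set of vertices of
level $a$. There are partial maps
\begin{equation}\label{eq:maps}
  X_{a,b} \pto X_{a-1,b}, \qquad X_{a,b} \pto X_{a,b+1},
\end{equation}
which send a component to the larger component containing it, whenever the latter belongs to the
target set. In addition, let $X_{a,a-1}$ be the set of edges between levels $a-1$ and $a$. For
$b=a-1$, the maps~\eqref{eq:maps} send an edge to its two ends.

\begin{lemma}\label{lem:windows}
  For all $b \geq a-1$, the maps~\eqref{eq:maps} between the sets
  \[
    A=X_{a,b},\quad B=X_{a-1,b},\quad B'=X_{a,b+1},\quad D=X_{a-1,b+1}
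  \]
  form a square.
\end{lemma}

\begin{proof}
  If $b=a-1$, then $\Lambda$ is $\hG[a-1,a]$ without its isolated vertices, and the statement is
  immediate.

  Let $b \geq a$. The graph $\hG[a-1,b+1]$ is the union of $U=\hG[a-1,b]$ and $U'=\hG[a,b+1]$, which
  meet in $\hG[a,b]$. Form a bipartite multigraph $\Lambda^+$ whose vertices are all the components
  of $U$ and of $U'$. Its edges are all the components of $\hG[a,b]$, each joining the two components
  that contain it. The components of $\Lambda^+$ correspond to those of $\hG[a-1,b+1]$.

  Call a component of $U$ \emph{long} if it meets level $a-1$, and a component of $U'$ long if it
  meets level $b+1$. All elements of $B$ and $B'$ are long. An edge of $\Lambda^+$ has two long ends
  exactly when it belongs to $I$. A vertex that is not long is itself a component of $\hG[a,b]$, so
  it has degree one in $\Lambda^+$. Deleting all such vertices therefore disconnects no component,
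  and it leaves $\Lambda$ together with some isolated vertices.

  A component of $\Lambda^+$ represents an element of $D$ if and only if it has long vertices on both
  sides. By the above, this happens if and only if what remains of it is a component of $\Lambda$.
  Hence $D$ is the set of components of $\Lambda$, and an element of $B$ or $B'$ has an image in $D$
  exactly when it is a vertex of $\Lambda$.
\end{proof}

We also need the classical mountain climbing lemma (see, for example,~\cite{gpy}) in the following
form. Suppose that finitely many walks go from level $a$ to level $b$ within $\hG[a,b]$. Then points
can move along them, forwards and backwards, from their starts to their ends while always having
equal levels.\footnote{For two walks, formally extend each by a first step from level $a-1$ and a last
step to level $b+1$. In the graph of pairs of positions on equal levels, only the initial and the
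final pair have odd degree, so a path joins them. For more walks, treat the resulting motion as a
single walk and repeat.}

\begin{theorem}\label{thm:circle}
  For a non-degenerate map $f$ from a graph $G$ to a segment or a circle, the following are
  equivalent:
  \begin{enumerate}
  \item $f$ lifts;
  \item $f$ has no obstructors;
  \item $f$ has no 2-obstructors, and every component of $G$ has winding index $0$ or $1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A segment embeds in a circle, so we may assume that $f$ is a simplicial map to the cycle $\Z/m$. We
  have already seen that (1) implies (2).

  Let $F$ be a component of $G$ of winding index $d$. If $d=0$, the components of $\hG$ over $F$ are
  copies of $F$. If $d \geq 1$, there are exactly $d$ of them, they are permuted cyclically by
  $\sigma$, and each meets every level. The levels are finite and repeat with period $m$. So we can
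  fix an integer $\rho \geq |V(G)|$ such that any two vertices on one level and in one component of
  $\hG$ are joined by a path of length at most $\rho$.

  $(2) \Rightarrow (3)$. Suppose that $d \geq 2$, and number the components over $F$ as $F_j$,
  $j \in \Z/d$, with $\sigma F_{j-1}=F_j$. Put $b=m+2\rho$. In $F_j$ choose a walk $\gamma_j$ from
  level $0$ to level $b$ within $\hG[0,b]$, and let $u_j$ be its start. Let $\gamma_j'$ be the walk
  $\sigma\gamma_{j-1}$, stopped at its first vertex $w_j$ of level $b$. It lies in
  $F_j \cap \hG[m,b]$. Both $\gamma_j$ and $\gamma_j'$ meet level $m+\rho$, so they are joined by a
  path within $\hG[m,b]$. Hence there is also a walk from $u_j$ to $w_j$ within $\hG[0,b]$.

  Apply the mountain climbing lemma in $\hG[0,b]$ and in $\hG[m,b]$. It moves the tuple $(u_j)_j$ to
  $(w_j)_j$, and then to $(\sigma u_{j-1})_j$, with all points on equal levels. The points never
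  meet, since they lie in different components. Distinct points of $\hG$ on equal levels have
  distinct projections to $G$, so this motion projects to a $d$-obstructor.

  $(3) \Rightarrow (1)$. As there are no 2-obstructors, exchanging the two coordinates preserves no
  component of $G^{(2)}_f$. Choose one component from each exchanged pair, and put $u \to v$ when
  $(u,v)$ lies in a chosen component. This makes each $X_{a,a}$ a tournament. For distinct edges
  $uu'$ and $vv'$ in $X_{a,a-1}$, with $u$ and $v$ on level $a-1$, put $uu' \to vv'$ if $u \to v$ or
  $u' \to v'$. When the edges are disjoint, these two conditions are equivalent. So we obtain a
  tournament, and both end maps are homomorphisms.

  By Lemmas~\ref{lem:windows} and~\ref{lem:square}(1), and induction on $b-a$, all the sets $X_{a,b}$
  become tournaments and all the maps~\eqref{eq:maps} become homomorphisms. These structures are
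  invariant under $\sigma$. We will find $\sigma$-invariant linear orders on the sets $X_{a,b}$ for
  which all the maps~\eqref{eq:maps} are tame.

  First let $b-a \geq 2\rho$. A finite component of $\hG$ has at most $\rho$ vertices, so it contains
  no element of $X_{a,b}$. An infinite component meets all levels, so it contains at least one. It
  contains only one, because its vertices of level $a+\rho$ are joined within $\hG[a,b]$. By (3),
  the infinite components correspond bijectively to the components of $G$ of winding index $1$, and
  $\sigma$ preserves each of them. Fix any linear order of these components and transfer it to all
  $X_{a,b}$ with $b-a \geq 2\rho$. The maps~\eqref{eq:maps} between these sets are increasing
  bijections, hence tame.

  Now let $b-a$ take the values $2\rho-1,2\rho-2,\dots,-1$ in turn. For $a=0,\dots,m-1$, apply
  Lemma~\ref{lem:square}(2) to the square of Lemma~\ref{lem:windows}. This orders $X_{a,b}$ so that
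  both maps out of it are tame. Transport these orders to all other values of $a$ by powers of
  $\sigma$.

  The orders on the sets $X_{a,a}$ are $\sigma$-invariant, so they define orders on the fibres of
  $f$. The edges between two consecutive levels are ordered so that both end maps are weakly
  increasing. Hence the orders on the fibres are admissible, and $f$ lifts.
\end{proof}

\begin{remark}
  Let $n=|V(G)|+|E(G)|$. Condition (3) can be tested in time $O(n^2)$ by searching $G^{(2)}_f$ and
  $G$. For a map to a segment, the proof also constructs a lifting in time $O(n^2)$. To see this,
  discard the empty levels and let $n_a$ be the size of level $a$. For $a \leq b$ we have
  $|X_{a,b}| \leq \min(n_a,n_b)$, and so
  $\sum_{a \leq b} |X_{a,b}|^2 \leq \sum_{a \leq b} n_an_b \leq n^2$. Each set occurs in at most
  four squares. Both passes through a square take time quadratic in the sizes of its sets, since they
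  only find components and strong components and merge ordered lists.
\end{remark}

\section{Maps to a tripod}

In this section we construct maps that have no obstructors and do not lift. Let $Y$ be a tripod with
centre $O$ and ends $y_0,y_1,y_2$, indexed modulo~3. Like the last example of~\cite{gorelov}, our maps
walk around $Y$. We compose this walk with a liftable map to a line, where that example composes it
with a triple covering of a circle.

\begin{definition}[wrapping]
  Let $\Gamma$ be a graph, and let $\lambda \from \Gamma \to \R$ send vertices to integers, called
  their \emph{levels}, and edges linearly onto unit intervals. The \emph{wrapping} of $\lambda$ is
  the map $f_\lambda \from \Gamma \to Y$ that sends each vertex $v$ to $y_{\lambda(v)}$, sends the
  midpoint of each edge to $O$, and is linear on half-edges.
\end{definition}

Thus $f_\lambda$ is a simplicial map from the barycentric subdivision of $\Gamma$ to $K_{1,3}$. It
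maps each edge of $\Gamma$ homeomorphically onto the union of two legs.

\begin{lemma}\label{lem:wrap}
  If $\lambda$ has no obstructors, then neither does $f_\lambda$.
\end{lemma}

\begin{proof}
  Take an $n$-obstructor for $f_\lambda$ that is an edge path, and let it start at a tuple
  $(v_1,\dots,v_n)$ of vertices of $\Gamma$. It alternates between tuples of vertices and tuples of
  midpoints. Consider two consecutive steps, leading from the fibre over $y_i$ to the fibre over
  $y_j$. If $i=j$, every point returns to where it was. Otherwise every point traverses an edge of
  $\Gamma$, and all the levels change by the same number, namely the one of $\pm1$ that is congruent
  to $j-i$ modulo~3.

  Hence the total change $\lambda(v_{k-1})-\lambda(v_k)$ does not depend on $k \in \Z/n$. These
  changes sum to zero, so all the $v_k$ have the same level. The points then have equal levels
  throughout, and the path is an obstructor for $\lambda$.
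\end{proof}

The next lemma says that a fold does not fit between two turns of a spiral.

\begin{lemma}\label{lem:fold}
  Suppose that $\Gamma$ contains a path $\beta=b_{-2}b_{-1}\cdots b_6$ with $\lambda(b_j)=j$, and a
  path $\alpha=a_1 \cdots a_5$, disjoint from $\beta$, with levels $1,2,3,2,1$. Suppose also that
  $\alpha$ is joined to $\beta$ by a walk with levels in $[1,6]$, and by a walk with levels in
  $[-2,3]$. Then $f_\lambda$ does not lift.
\end{lemma}

\begin{proof}
  Assume that there are admissible orders. Identifying edges with their midpoints, we regard the
  order over $O$ as an order on $E(\Gamma)$. Let $u \neq v$ be vertices with
  $\lambda(u) \equiv \lambda(v) \pmod 3$. They are not adjacent, and admissibility gives
  \begin{equation}\label{eq:rule}
    u<v \iff e<e' \qquad \text{for all edges } e \ni u,\ e' \ni v .
  \end{equation}
  In particular, the order of $u$ and $v$ is preserved if both move one level up, or both move one
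  level down, to distinct neighbours.

  It follows that, after reversing all the orders if necessary, $b_j<b_{j+3}$ for $-2 \leq j \leq 3$.
  The inequality $b_{\lambda(v)-3}<v$ propagates from $\beta$ along the first walk and then along
  $\alpha$. The inequality $v<b_{\lambda(v)+3}$ propagates in the same way along the second walk.
  Moreover, the order of $a_i$ and $b_{\lambda(a_i)}$ does not depend on $i$. So for some
  $s \in \{-3,0\}$ we have
  \[
    b_{\lambda(a_i)+s}<a_i<b_{\lambda(a_i)+s+3} \qquad (i=1,\dots,5).
  \]
  In particular $a_1<b_{s+4}$, $a_5<b_{s+4}$ and $b_{s+3}<a_3$. For the edge $e=b_{s+3}b_{s+4}$,
  rule~\eqref{eq:rule} now gives
  \[
    a_1a_2<e<a_3a_4 \qquad\text{and}\qquad a_4a_5<e<a_2a_3 .
  \]
  By~\eqref{eq:rule} again, the first chain implies $a_2<a_4$ and the second implies $a_4<a_2$, a
  contradiction.
\end{proof}

\begin{example}[a tripod]\label{ex:tripod}
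  Let $\Gamma_0$ consist of the paths $\alpha$ and $\beta$ of Lemma~\ref{lem:fold} and the edge
  $b_2a_1$. It is a tripod with 14 vertices and centre $b_2$. The edge $b_2a_1$ serves as both walks
  in the lemma, so $f_\lambda$ does not lift. On the other hand, $\lambda$ lifts: take $h(b_j)=0$ and
  $h(a_i)=i$. By Lemma~\ref{lem:wrap}, the map $f_\lambda$ has no obstructors.
\end{example}

\begin{example}[a circle]\label{ex:circle}
  Join the ends of $\beta$ by a second path, whose interior vertices have levels
  \[
    -1,\ 0,\ 1,\ 2,\ 3,\ 2,\ 1,\ 2,\ 3,\ 4,\ 5 .
  \]
  This path contains $\alpha$, and its parts after and before $\alpha$ are the two walks of
  Lemma~\ref{lem:fold}. The map $\lambda$ lifts, with $h=0$ on $\beta$ and $h=1,2,\dots,11$ on the
  new vertices. So $f_\lambda$ is a map from a circle to $Y$ that has no obstructors and does not
  lift.
\end{example}

To extend Example~\ref{ex:tripod} to larger domains, we need edges that no point of an obstructor can
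traverse. Fix $N \geq 1$ and give the legs of $Y$ length $N+1$. Identify the union of the legs ending
at $y_1$ and $y_2$ with $[-N-1,N+1]$, so that $O=0$. Let $y$ be the point at distance $1$ from $O$ on
the leg ending at $y_0$. For $i=1,\dots,N$ put
\[
  \ell_i=i-N-1, \qquad r_i=i .
\]
The intervals $[\ell_i,r_i]$ have $O$ in their interiors, and none of them contains another.

\begin{definition}[sweeping map]
  Let $R$ be a graph whose edges are coloured by $1,\dots,N$. Its \emph{sweeping map}
  $g \from R \to Y$ sends all vertices to $y$, and sends each edge of colour $i$ along the route
  \[
    y,\ O,\ r_i,\ \ell_i,\ r_i,\ \dots,\ \ell_i,\ r_i,\ O,\ y,
  \]
  in which $r_i$ occurs $2|V(R)|$ times. Consecutive points of the route are joined by arcs of $Y$.
\end{definition}

Note that $g^{-1}(y)=V(R)$ and that $g(R)$ contains no end of $Y$. For a map to $Y$, an
\emph{excursion} is a path in $\Delta_n$ that lies over $y$ at its two ends and at no other time. A
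path that starts and ends over $y$ is, up to pauses, a finite concatenation of excursions. During an
excursion of $g$, each point stays in one edge. It either returns to its initial vertex or
\emph{traverses} the edge.

\begin{lemma}\label{lem:lock}
  Suppose that, in an excursion of a sweeping map, one point traverses an edge $e$ and another point
  moves in an edge $e'$. Then $e$ and $e'$ are distinct and have the same colour.
\end{lemma}

\begin{proof}
  The points have equal images, so $g(e) \subseteq g(e')$, and this forces the colours to agree. If
  $e=e'$, the point going from one end of $e$ to the other would meet the second point.
\end{proof}

\begin{theorem}\label{thm:classification}
  Let $P$ and $Q$ be compact connected one-dimensional polyhedra.
  \begin{enumerate}
  \item All non-degenerate maps $P \to Q$ without obstructors lift if and only if $P$ is a segment,
    or $Q$ is a segment or a circle.
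  \item All non-degenerate maps $P \to Q$ without 2-obstructors lift if and only if $P$ or $Q$ is a
    segment, or $Q$ is a circle and $P$ is either a tree or non-planar.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) If $P$ is a segment, any injective $h$ gives a lifting. If $Q$ is a segment or a circle,
  Theorem~\ref{thm:circle} applies. In the remaining cases $Q$ contains a tripod, so it is enough to
  find a map $P \to Y$ that has no obstructors and does not lift. Example~\ref{ex:circle} does this
  for a circle. We may therefore assume that $P$ has a point of degree $k \geq 3$.

  Let $T$ be a small closed star of this point, and let $R$ be the closure of $P \setminus T$.
  Triangulate $R$, so that the $k$ points of $R \cap T$ are among its vertices. Give all its edges
  different colours, and let $g \from R \to Y$ be the sweeping map.

  To define the map on $T$, enlarge the tripod $\Gamma_0$ of Example~\ref{ex:tripod} to a subdivided
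  star $\Gamma$ with $k$ legs. Lengthen all three legs, keeping $\lambda$ injective on the extension
  of $\beta$. Add $k-3$ further legs at $b_2$, along which $\lambda$ increases. Choose the lengths so
  that the last edge of every leg starts at a vertex whose level is divisible by~3. The map $\lambda$
  still lifts. Indeed, let $t$ denote the distance from $b_2$, and take $h=0$ on the extension of
  $\beta$, $h=t$ on the leg containing $\alpha$, and $h=-jt$ on the $j$-th new leg. So $f_\lambda$
  has no obstructors.

  The last edge of each leg has exactly one point over $y$. Cut the legs off at these points and
  identify the remaining star with $T$. Then $f_\lambda|_T$ and $g$ combine to a map
  $f \from P \to Y$. It does not lift, because $T$ contains $\Gamma_0$.

  Suppose that $f$ has an obstructor. If it never lies over $y$, each point stays in one component of
  $P \setminus f^{-1}(y)$. The points are permuted cyclically, so this is the same component for all
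  of them. It is either a subset of $T$, where there are no obstructors, or an open edge of $R$, in
  which points cannot change their order. Both cases are impossible. So we may assume that the
  obstructor starts over $y$, and split it into excursions.

  Consider an excursion in which some point moves in an edge of $R$. We claim that it is a loop. The
  common image avoids the ends of $Y$, so a point moving in $T$ stays inside one edge of $\Gamma$. As
  $f_\lambda$ is injective on this edge, that point returns to its initial position. If there is such
  a point, the common image also stays in two legs of $Y$. Then no edge of $R$ is traversed, since
  its route enters all three legs. If there is no such point, no edge of $R$ is traversed by
  Lemma~\ref{lem:lock}. This proves the claim. Deleting all these loops leaves an obstructor for
  $f_\lambda|_T$, a contradiction.

  (2) By (1) and Theorem~\ref{thm:circle}, only the case $Q=\R/\Z$ remains. If $P$ is a tree, its
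  winding index is $0$, and Theorem~\ref{thm:circle} applies.

  Let $P$ be non-planar, and suppose that $f \from P \to Q$ has no 2-obstructors. Let $d$ be the
  winding index. If $d \leq 1$, put $f_1=f$. Otherwise $f$ factors through the $d$-fold covering of
  $Q$, that is, $f=d \cdot f_1$ for a map $f_1 \from P \to Q$ of winding index $1$. A 2-obstructor
  for $f_1$ would be one for $f$. So $f_1$ lifts by Theorem~\ref{thm:circle}, and $P$ embeds in an
  annulus, a contradiction.

  Finally, let $P$ be planar and contain a cycle. Embed $P$ in the sphere and remove a small disc on
  each side of that cycle. This embeds $P$ in $Q \times \R$ so that the cycle has degree $\pm1$.
  After a small perturbation, the projection $f_1 \from P \to Q$ is non-degenerate. The map
  $f=3 \cdot f_1$ has winding index $3$, so it does not lift. The function
  $f_1(x_1)-f_1(x_2) \in \{0,\frac13,\frac23\}$ is locally constant on $\Delta_2(f)$ and changes sign
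  when the two points are exchanged. On a 2-obstructor it would therefore vanish, and we would get a
  2-obstructor for the liftable map $f_1$. Hence $f$ has no 2-obstructors.
\end{proof}

\section{Stable maps and computational complexity}

The maps constructed so far have several folds over one point, so they are not generic. In this
section we obtain stable counterexamples, together with NP-hardness. We use the notion of stability
from~\cite{gorelov}.

\begin{definition}[stable map]
  Let $f \from G \to H$ be simplicial. A vertex of $G$ is \emph{regular} if $f$ maps its star
  bijectively onto the star of its image. The map $f$ is \emph{stable} if the non-regular vertices
  have distinct images, all of degree two in $H$.
\end{definition}

We first determine which sweeping maps lift. Let $R$ be a graph with a proper edge colouring, so that
edges of one colour are disjoint. A \emph{schedule} is an injective function $h \from V(R) \to \R$
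with the following property: for any two edges $uv$ and $u'v'$ of one colour, the interval with ends
$h(u),h(v)$ is disjoint from the interval with ends $h(u'),h(v')$.

\begin{lemma}\label{lem:schedule}
  The sweeping map $g$ of a properly edge-coloured graph $R$ lifts if and only if $R$ has a schedule.
\end{lemma}

\begin{proof}
  Let $(g,h)$ be a lifting. Then $h$ is injective on $V(R)=g^{-1}(y)$. Let $uv$ and $u'v'$ be
  distinct edges of colour $i$. While one point traverses $uv$, a second point with the same image
  can leave $u'$ and return to $u'$, using only the initial part $y,O,r_i,\ell_i$ of its route. So
  $h(u)-h(u')$ and $h(v)-h(u')$ have the same sign. By symmetry, neither of the two intervals
  contains an end of the other, and $h|_{V(R)}$ is a schedule.

  Conversely, let $h$ be a schedule. Only the order of its values matters, so we may assume that they
  are $4,8,\dots,4|V(R)|$. Let $s(t) \in [0,1]$ be the distance from $t$ to $2\Z$, and put
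  \[
    c_i(t)=\ell_i+(N+1)s(t), \qquad \theta_i=-\ell_i/(N+1) \in (0,1).
  \]
  The function $c_i$ oscillates between $\ell_i$ and $r_i$, and it vanishes when $s(t)=\theta_i$.
  Place each vertex $v$ at $(y,h(v)) \in Y \times \R$. Draw an edge $uv$ of colour $i$, where
  $h(u)<h(v)$, as the union of three parts:
  \begin{enumerate}
  \item the segment from $(y,h(u))$ to $(O,h(u)+\theta_i)$;
  \item the curve $(c_i(t),t)$, where $h(u)+\theta_i \leq t \leq h(v)-\theta_i$;
  \item the segment from $(O,h(v)-\theta_i)$ to $(y,h(v))$.
  \end{enumerate}

  The middle parts of edges of one colour are disjoint, because $h$ is a schedule. The middle parts
  of edges of different colours are disjoint, because $c_i-c_j=i-j$. The remaining segments lie in
  $[O,y] \times \R$ and meet $\{O\} \times \R$ only at ends of middle parts. Those at a vertex $v$
  have heights in $(h(v)-1,h(v)+1)$ and meet one another only at $(y,h(v))$. So the drawing is an
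  embedding.

  The edge $uv$ projects to its prescribed route, except that it visits $r_i$ only $(h(v)-h(u))/2$
  times. This number lies between $2$ and $2|V(R)|$. In particular, the drawn edge contains a segment
  from $(r_i,t)$ to $(\ell_i,t+1)$ for some $t$. Replace this segment by the broken line through
  \[
    (r_i,t),\quad (\ell_i,t+1-\varepsilon),\quad (r_i,t+\varepsilon),\quad (\ell_i,t+1).
  \]
  For small $\varepsilon>0$ the drawing is still an embedding, and the number of visits grows by one.
  Repeating this operation on the new segments, we obtain a lifting of $g$.
\end{proof}

Next we make a sweeping map stable. The construction adapts the stretching of vertices used for level
planarity in~\cite{fpss,brs}. Call a point of $Y$ \emph{integral} if its distance from $O$ is an
integer.

\begin{lemma}\label{lem:stable}
  Let $g$ be the sweeping map of a tree $R$ with at least one edge. In time polynomial in $N$ and
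  $|V(R)|$ one can construct a stable simplicial map $g'$ from a tree to a subdivision of $Y$ such
  that:
  \begin{enumerate}
  \item $g'$ lifts if and only if $g$ lifts;
  \item if $g'$ has an $n$-obstructor, then some fibre of $g$ contains distinct points $u_k$,
    $k \in \Z/n$, for which all the pairs $(u_k,u_{k+1})$ lie in one component of $\Delta_2(g)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Subdivide $Y$ at its integral points and $R$ at their preimages, obtaining a simplicial map
  $g \from G \to Y$. Its non-regular vertices are of two kinds. A vertex over $O$ has two edges,
  going into different legs. At any other non-regular vertex, which we call a \emph{peak}, all edges
  point towards $O$. Assign distinct numbers $\delta_v \in (0,\frac12)$ to the non-regular vertices,
  and modify $G$ as follows.
  \begin{itemize}
  \item At a vertex $v$ over $O$, attach a pendant segment, or \emph{hair}, of length $\delta_v$,
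    mapped into the unused leg.
  \item At a peak $v$, identify the initial segments of length $\delta_v$ of all its edges, and
    attach a hair of length $\delta_v$ pointing away from $O$.
  \end{itemize}
  We get a tree $G'$ and a map $g' \from G' \to Y$. The old vertices are now regular. The only
  non-regular points are the ends of the hairs and the points where identified segments separate.
  Their images are distinct and not integral. Subdividing $Y$ at these images, and $G'$ at all their
  preimages, makes $g'$ a stable simplicial map of polynomial size. The fibres of $g$ and $g'$ over
  integral points are the same.

  Disjoint edges of $G$ have disjoint images in $G'$. So a lifting of $g'$ induces admissible orders
  for $g$. Conversely, take a lifting of $g$ that is linear on the edges of $G$. Multiplying all the
  $\delta_v$ by a small positive factor changes $g'$ only by homeomorphisms of the domain and the
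  target, so we may assume that they are as small as we like. Move each peak $v$ horizontally by
  $\delta_v$ towards $O$. Attach to it a horizontal segment of length $2\delta_v$ pointing away from
  $O$. Draw the hairs at the vertices over $O$ horizontally as well. The result is a lifting of $g'$,
  which proves (1).

  For (2), let $J$ be an open unit interval of $Y$ between integral points, and call its end closer
  to $O$ the \emph{inner} end. Each component of $g'^{-1}(J)$ is a hair, attached over the inner end,
  or a \emph{fan}. A fan is formed by all the edges of $G$ over $J$, possibly just one, that share a
  vertex over the outer end; we call this vertex its \emph{apex}. Hairs lie over the inner half of
  $J$, while fans branch only over the outer half. Distinct points with a common image that move in
  one fan cannot reach its branch point, so they stay on their own branches. Consequently no
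  obstructor for $g'$ lies entirely over $J$, and we may assume that the given one starts at a tuple
  $(u_1,\dots,u_n)$ over an integral point. It joins $(u_k,u_{k+1})$ to $(u_{k-1},u_k)$ in
  $\Delta_2(g')$ for every $k$.

  It remains to show that pairs over integral points that are joined in $\Delta_2(g')$ are also joined
  in $\Delta_2(g)$. It is enough to consider a path whose interior lies over a single interval $J$.
  If one of the two points is on a hair, or both are in one fan, then the path is a loop. Otherwise
  the points are in two different fans, with apexes $v \neq v'$. Then each end of the path is equal
  or adjacent to $(v,v')$ in $G^{(2)}_g$.
\end{proof}

Our reduction uses the following theorem of Chen, Hu and Zang~\cite{chz}: it is NP-complete to decide
whether the vertices of a tournament can be partitioned into two feedback vertex sets. Equivalently,
neither part may contain a directed cycle.

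\begin{theorem}\label{thm:np}
  It is NP-complete to decide whether a stable simplicial map from a tree to a subdivided tripod
  lifts. The problem remains NP-hard for maps without obstructors.
\end{theorem}

\begin{proof}
  Admissible orders are a certificate of liftability, so the problem is in NP.

  Given a tournament on $\{1,\dots,N\}$, define a tree $R$ as follows. Take a vertex $o$, and for each
  $j$ an edge $ox_j$ of colour $j$. For each arc $i \to j$, add a pendant edge $x_jz_{ij}$ of colour
  $i$. This colouring is proper. Put
  \[
    W_j=\{x_j\} \cup \{z_{ij} \mid i \to j\}.
  \]
  Let $g$ be the sweeping map of $R$, and let $g'$ be the stable map of Lemma~\ref{lem:stable}. By
  Lemmas~\ref{lem:schedule} and~\ref{lem:stable}, the map $g'$ lifts if and only if $R$ has a
  schedule.

  Suppose that $h$ is a schedule, normalised by $h(o)=0$. Partition the indices $j$ by the sign of
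  $h(x_j)$. If $i \to j$, then $h(x_j)$ is not between $0$ and $h(x_i)$. So if $i$ and $j$ are in the
  same part, then $|h(x_i)|<|h(x_j)|$. Thus neither part contains a directed cycle.

  Conversely, take a partition into two parts without directed cycles. Place $o$ at $0$, and place
  the sets $W_j$ in pairwise disjoint intervals that avoid $0$. Use one side of $0$ for each part,
  and arrange each side so that all arcs within the part lead away from $0$. The edges of colour $i$
  are $ox_i$ and one edge inside each $W_j$ with $i \to j$. Such a set $W_j$ lies either beyond $W_i$
  or on the other side of $0$. So we obtain a schedule. This proves NP-hardness.

  It remains to show that $g'$ has no obstructors, whatever the tournament. We first describe the
  excursions in $\Delta_2(g)$. The edges meeting a given $W_j$ have different colours. By
  Lemma~\ref{lem:lock}, an excursion that starts in $W_j \times W_j$ is therefore a loop. Next, put
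  \[
    U_j=\{o\} \cup \bigcup_{i \to j} W_i .
  \]
  We claim that an excursion starting in $U_j \times W_j$ also ends there. If the second point leaves
  $W_j$, it traverses $ox_j$. By Lemma~\ref{lem:lock}, the first point then starts in some $W_l$ with
  $j \to l$, and such a set is disjoint from $U_j$. If the first point leaves $U_j$, it traverses an
  edge $ox_l$ for which $l \to j$ fails. By Lemma~\ref{lem:lock}, the second point then moves in
  another edge of colour $l$, but no such edge meets $W_j$. This proves the claim.

  Up to exchanging its entries, every pair of distinct vertices of $R$ lies in some $W_j \times W_j$
  or some $U_j \times W_j$. Let $Z$ be a component of $\Delta_2(g)$. Let $U$ and $W$ be the sets of
  first and of second entries of the pairs of $Z$ that lie over $y$. By the previous paragraph, $U$
  and $W$ are disjoint, and at most one edge of $R$ joins them.

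  Now suppose that $g'$ has an obstructor. Take the points $u_k$ given by Lemma~\ref{lem:stable}(2),
  and let $Z$ be the component containing all the pairs $(u_k,u_{k+1})$.

  If $Z$ has no pair over $y$, then each of the two entries stays in one open edge throughout $Z$.
  So all the $u_k$ lie in a single edge, and the order of the two entries along it is constant on
  $Z$. This is impossible for a cyclic sequence of pairs.

  So $Z$ has a pair over $y$. The points $u_k$ are not vertices, since they would belong to
  $U \cap W$. Move the pair $(u_k,u_{k+1})$ in $Z$ until it first lies over $y$. This shows that the
  edge containing $u_k$ has an end in $U$. Moving $(u_{k-1},u_k)$ shows that it also has an end in
  $W$. Hence all the $u_k$ lie in the unique edge joining $U$ to $W$. In the first of these motions,
  $u_k$ reaches the end in $U$ and $u_{k+1}$ reaches the end in $W$, and they do not pass each other.
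  So $u_k$ is closer than $u_{k+1}$ to the end in $U$, for every $k \in \Z/n$. This is again
  impossible.
\end{proof}

\begin{example}
  Consider the tournament on $\Z/7$ in which $i \to j$ when $j-i \in \{1,2,4\}$. The three
  out-neighbours of each vertex form a directed triangle, so every set of four vertices contains a
  directed cycle. Hence the required partition does not exist. The proof of Theorem~\ref{thm:np}
  turns this tournament into a stable map from a tree to a tripod that has no obstructors and does
  not lift.
\end{example}

The trees in Theorem~\ref{thm:np} have an unbounded number of branch points, whereas by
Theorem~\ref{thm:classification} obstructors already fail to decide the problem for maps from a tripod
or a circle. We do not know the complexity of the lifting problem when the homeomorphism type of the
domain is fixed.

\end{document}
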